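# Gapped Normal Modes in a Non-Convex Jammed Phase: the Soft Perceptron at Large Negative Margin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the vibrational spectrum of the ground states of the soft perceptron at large negative margin. Franz, Parisi, Urbani and Zamponi predicted that this spectrum is gapless throughout the non-convex jammed phase. We prove that this fails. For all sufficiently negative margins, and all loads beyond a narrow window at the jamming threshold, every ground state has a spectral gap. We compute the gap, the contact number and the energy to leading order in the margin. The proof counts minima and uses no replica ansatz.

**Significance.** The soft modes of mean-field glasses are usually attributed to the marginal stability of a rugged landscape. In the simplest model of jamming, we exhibit a large non-convex region where the ground states have no such modes, and we give their spectrum explicitly.

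## Introduction

Two mechanisms are commonly invoked for the low-frequency modes of glasses: proximity to isostaticity [2] and marginal stability of the energy landscape. Franz, Parisi, Urbani and Zamponi [1] studied both in the soft perceptron, with load $\alpha$ and margin $\sigma$. They argued that the Hessian at a minimum follows a shifted Marchenko–Pastur (MP) law, and they computed its two parameters for $\sigma\ge0$. For $\sigma<0$ they assumed full replica symmetry breaking (fullRSB). They concluded that the lower edge of the spectrum vanishes everywhere in the jammed (UNSAT) phase.

Later replica studies found one-step RSB regions in the satisfiable phase, separated from jamming by a Gardner transition [3,4]. The annealed complexity of the jammed phase was computed by supersymmetric methods in [5]. Replica calculations for soft spheres find that marginality can be lost on compressing away from jamming [6]. This is the closest physical precedent for our result.

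On the rigorous side, the jamming threshold is known to leading order as $\sigma\to-\infty$ [7]. Recent preprints give a variational formula for the free energy, and the gap and force laws at jamming for $\sigma=-1$ [8]. Marginality of ground states has been characterized for spherical spin glasses [9]. To our knowledge, the ground-state Hessian of the non-convex perceptron had not been determined rigorously.

Our main results, for large negative $\sigma$, are:

*(i)* the ground states are gapped from just above the threshold up to arbitrarily large $\alpha$;

*(ii)* their MP parameters and their smallest eigenvalue have explicit asymptotic forms;

*(iii)* near the threshold, every local minimum whose energy is a bounded multiple of the ground-state energy is also gapped.

We use the Kac–Rice formula as in [11]. The second moment argument follows the strategies of [7,10], with Frieze's concentration trick [12].

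## The model

Let $G$ be an $M\times N$ matrix of independent standard Gaussians, with rows $\xi^\mu$ and $M/N\to\alpha$. Put $t=-\sigma$. For a unit vector $x$, let $g=Gx$. The gaps are $h_\mu=g_\mu+t$, the forces are $f_\mu=(-h_\mu)_+$, and the energy is $H=|f|^2/2$. Let $S$ be the set of contacts, $f_\mu>0$, and let $k=|S|$. The quantities called $[1]$, $[h^2]$ and $\zeta$ in [1] are
$$
n=\frac kN,\qquad m=\frac{|f|^2}{N},\qquad \zeta=\frac tN\sum_\mu f_\mu+m .
$$
Write $G_\perp$ for the restriction of $G$ to $x^\perp$. The gradient on the sphere is $-G_\perp^Tf$. The Hessian on the sphere, divided by $N$, is
$$
\mathcal M=N^{-1}G_{\perp,S}^TG_{\perp,S}-\zeta .
$$
Its smallest eigenvalue is $\lambda_{\min}$.

Let $\Phi=\mathbb P(g_1<-t)$. The Gaussian density at $t$ is $\varphi=t\Phi(1+O(t^{-2}))$. Our control parameters are
$$
A=\alpha\Phi\ge1,\qquad L=\ln t,\qquad \Delta=A-\ln A-L-1-\tfrac12\ln\tfrac\pi2 . \tag{1}
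$$
The jamming threshold $\alpha_J$ satisfies $\alpha_J\Phi\sim L$ [7]. Hence, for large $t$, the region $\Delta\ge\delta$ contains all $\alpha\ge(1+\varepsilon)\alpha_J$.

The limit $N\to\infty$ is always taken first. Both $o(1)$ and "whp" (with probability tending to one) refer to it, while $o_t(1)$ refers to $t\to\infty$. Constants $c,C$, and those implicit in $\asymp$ and $\lesssim$, do not depend on $N,t,\alpha$. Constants $C_t$ may depend on $t$ and $\alpha$.

We use Gaussian concentration throughout. We also use the following bound [13], and its counterpart for $s_{\max}$. A standard Gaussian matrix with $p$ rows and $p'\le p$ columns satisfies
$$
\mathbb P\big(s_{\min}\le\sqrt p-\sqrt{p'}-v\big)\le e^{-v^2/2}. \tag{2}
$$

## Vibrational spectrum

For $n\ge1$, the law proposed in [1] is
$$
\rho(\lambda)=\frac{\sqrt{(\lambda-\lambda_-)(\lambda_+-\lambda)}}{2\pi(\lambda+\zeta)},\qquad \lambda_\pm=(\sqrt n\pm1)^2-\zeta . \tag{3}
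$$
Bulk laws of this type are known for empirical risks [11]. Here the proof is short.

**Lemma 1.** Whp, simultaneously for all $x$ with $n\ge1$, the eigenvalue distribution of $\mathcal M$ is within $o(1)$ of (3) in Lévy distance. In particular $\lambda_{\min}\le\lambda_-+o(1)$.

*Proof.* Fix $S$. Consider the Wasserstein distance between the singular value distribution of $G_S/\sqrt N$ and its MP limit. By the Hoffman–Wielandt inequality it is a $(1/N)$-Lipschitz function of $G$. Its mean tends to zero uniformly in $S$, so it exceeds $\varepsilon$ with probability at most $e^{-c\varepsilon^2N^2}$. Take a union bound over the $2^M$ sets. Restriction to $x^\perp$ changes eigenvalue counts by at most one. ∎

It remains to find the parameters at the ground states, and to control eigenvalues below the edge. Consider a sequence of pairs $(\alpha,t)$ with $t\to\infty$. We write $X\simeq Y$ if, for every $\varepsilon>0$ and all sufficiently late members of the sequence, whp $|X/Y-1|\le\varepsilon$ at every ground state.

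**Theorem.** Suppose that $t\to\infty$ and $\Delta\to\Delta_\infty\in(0,\infty]$. For large $t$ the ground-state energy is positive whp, and the following hold.

*(a)* If $\Delta_\infty<\infty$, let $r>1$ solve $\frac32(r-1)-\frac12\ln r=\Delta_\infty$. Then
$$
n\simeq r,\qquad \zeta\simeq\frac{2r(r-1)}{\pi A},\qquad m\simeq\frac{2r(r-1)^2}{\pi t^2A^2},\qquad \lambda_{\min}\simeq\lambda_-\simeq(\sqrt r-1)^2 .
$$

*(b)* If $\Delta_\infty<\infty$, then for every $B$ there is $c>0$ with the following property. For large $t$, whp every local minimum with at most $B$ times the ground-state energy has $\lambda_{\min}\ge c$.

*(c)* If $\Delta_\infty=\infty$, put $K_j(b)=\int_0^\infty u^je^{-u-bu^2/2}\,du$ and define $b>0$ and $r$ by
$$
A\big[1-K_0(b)-\tfrac b2K_2(b)\big]=L+\ln L,\qquad r=AbK_2(b). \tag{4}
$$
Then $r\to\infty$, and
$$
n\simeq AK_0(b),\qquad m\simeq AK_2(b)/t^2,\qquad \lambda_{\min}\simeq\lambda_-\simeq n-\zeta\simeq r .
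$$

*(d)* For every $\delta>0$ there are $t_0$ and $c>0$ such that, for each $\sigma\le-t_0$ and each $\alpha$ with $\Delta\ge\delta$, whp every ground state has $\lambda_{\min}\ge c$.

Part *(d)* holds at fixed finite $(\alpha,\sigma)$. It follows from *(a)* and *(c)*: a sequence of counterexamples would have a subsequence along which $\Delta$ converges in $[\delta,\infty]$. The next four sections prove *(a)*–*(c)*.

## Counting the minima

**Lemma 2.** Almost surely, every local minimum with $H>0$ has no vanishing gap, $\mathcal M\succ0$ and $n\ge1$. For any $F\ge0$ depending on $f$ and on the spectrum of $\mathcal M$,
$$
\mathbb E\sum_{\text{minima},\,H>0}F=e^{N/2+o(N)}\,\mathbb E\Big[m^{-(N-1)/2}\det\mathcal M\;\mathbf 1_{\mathcal M\succ0}\,F\Big]. \tag{5}
$$
On the right, $g$ is standard Gaussian and $\mathcal M=W/N-\zeta$. Given $g$, the matrix $W$ is Wishart of size $N-1$ with $k-1$ degrees of freedom.

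*Proof.* Fix $S\neq\emptyset$ and consider the smooth function $\frac12\sum_{\mu\in S}h_\mu^2$ on the open set where these gaps are negative. Given $g$, its gradient $-G_\perp^Tf$ is Gaussian with covariance $|f|^2I$. The gradient is therefore a submersion as a function of $G$. By Sard's theorem its zeros are almost surely nondegenerate, and the area and coarea formulas give the Kac–Rice identity.

These zeros are countable and depend only on the rows in $S$, so almost surely no other gap vanishes at them. Every local minimum of $H$ with contact set $S$ is such a zero.

Conditioning on $G_\perp^Tf=0$ removes one degree of freedom from the Wishart matrix. The prefactor is $|S^{N-1}|(2\pi N)^{-(N-1)/2}N^{N-1}=e^{N/2+o(N)}$. Finally, $\zeta>0$ and $\mathcal M\succ0$ force $k\ge N$. ∎

To measure outliers, define
$$
d=\Big(\sqrt n-1-\sqrt{\lambda_{\min}+\zeta}\Big)_+,\qquad\text{so that}\qquad \lambda_{\min}\ge(\sqrt n-1-d)^2-\zeta. \tag{6}
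$$
Introduce the reduced energy $\mathcal E=\frac\pi2t^2A^2m$ and the functions
$$
\ell(n)=n\ln n-(n-1)\ln(n-1)-1,
$$
$$
\Sigma(n,\mathcal E)=-\Delta+\tfrac32(n-1)+\tfrac{n-1}2\ln\mathcal E-\tfrac n2\ln n-(n-1)\ln(n-1).
$$

**Lemma 3.** The expected number of local minima with $nN$ contacts, reduced energy in $(0,\mathcal E]$ and $d\ge d_0\geq0$ is at most
$$
\exp N\big[\Sigma(n,\mathcal E)-d_0^2/2+Cn/t^2+o(1)\big]. \tag{7}
$$

*Proof.* In (5), use $\det\mathcal M\le\det(W/N)$. We have
$$
\mathbb E\det(W/N)=\frac{(k-1)!}{(k-N)!\,N^{N-1}}=e^{N\ell(n)+o(N)}.
$$
Weighting by $\det W$ adds two degrees of freedom to $W$, so (2) supplies the term $-d_0^2/2$.

The density of the positive forces is at most $\varphi^k$, and
$$
\binom Mk(1-\Phi)^{M-k}\varphi^k\le e^{-AN+Ck/t^2+o(N)}\,(eAt/n)^k .
$$
With $m=2\mathcal E/(\pi t^2A^2)$, polar coordinates give
$$
\int_{f\in\mathbb R_+^k,\ |f|^2\le Nm}\big(|f|^2/N\big)^{-(N-1)/2}df=e^{o(N)}\,m^{-N/2}\Big(\frac{\pi em}{2n}\Big)^{k/2}.
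$$
Multiplying these factors gives (7). ∎

The function $\Sigma$ is strictly concave in $n$, and $\Sigma(1,\mathcal E)=-\Delta$. Its maximum is attained where $n(n-1)^2=\mathcal E$, and equals
$$
\tfrac32(n-1)-\tfrac12\ln n-\Delta. \tag{8}
$$
The term $Cn/t^2$ amounts to multiplying $\mathcal E$ by $e^{2C/t^2}$ and adding $C/t^2$.

Formula (5) does not count zero-energy configurations, so we exclude them separately. Upper bounds on the threshold were obtained by other means in [7,14].

**Lemma 4.** For each $\delta>0$ there is $\mathcal E_0>0$ such that, for large $t$ and all $\Delta\ge\delta$, whp the ground state has $\mathcal E>\mathcal E_0$.

*Proof.* By (8), we can choose $\mathcal E_0$ so that the exponent in (7) is below $-\delta/2$ for all $n$. Since $\Delta$ increases with $A$, whp there is no minimum with $0<\mathcal E\le\mathcal E_0$. This holds simultaneously for every number of constraints between $M$ and $C_tN$.

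Suppose the ground-state energy is zero. Add independent constraints until it first becomes positive. Whp this happens before there are $C_tN$ of them. Indeed, with $M'$ constraints, symmetrization and contraction give $\min_x\frac1{M'}\sum_\mu f_\mu\ge\mathbb Ef_1-C\sqrt{N/M'}$ whp.

Each new constraint is independent of a chosen solution of the previous ones. Whp, none of them has a gap below $-2\sqrt{\ln N}$ at that solution. The first positive ground-state energy is then at most $2\ln N$, a contradiction. ∎

## Pairs of configurations

We now prepare the matching existence results. For one constraint write $u=-t(g+t)$, so that $u=tf$ on contacts.

Let $w(g)>0$ be bounded, with $w=1$ for $u\le0$ and $\bar w=\mathbb Ew\in[\frac12,2]$. Let $Q$ be the Gaussian law tilted by $w/\bar w$, and put
$$
I=\alpha\big(\mathbb E_Q\ln w-\ln\bar w\big).
$$
A set $\mathcal T\subset\mathbb R^M$ is *typical* if $Q^{\otimes M}(\mathcal T)\to1$ and the empirical mean of $\ln w$ tends to $\mathbb E_Q\ln w$ uniformly on $\mathcal T$. Then $\mathbb P(\mathcal T)=e^{-NI+o(N)}$.

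For two configurations $x,x'$, put $q=x\cdot x'$ and $s=t\sqrt{1-q^2}$. Let $j$ be the number of their common contacts. Call the pair *near* if $q>0$ and $s\le L$, and *far* otherwise. For independent uniform points, the density of $q$ is at most $C\sqrt N(s/t)^{N-3}$.

**Lemma 5.**

*(i)* Let the pair be near and $0<s_0\le\min(s,1)$. If $\sqrt w\le1-\vartheta$ for $u\in[s_0/2,s_0]$, with $\vartheta>0$, then
$$
\mathbb P(g,g'\in\mathcal T)\le\mathbb P(\mathcal T)\,e^{-cAs_0\vartheta^2N+o(N)} .
$$

*(ii)* For $\gamma\ge0$,
$$
\mathbb E\big[\mathbf 1_{g,g'\in\mathcal T}\,e^{\gamma j}\big]\le\mathbb P(\mathcal T)^2e^{4\alpha XN+o(N)},
$$
where $X=\mathbb E|(1-w)(1-w')|+(e^\gamma-1)\,\mathbb E[ww';u,u'>0]$.

*(iii)* For a far pair, $\mathbb P(u,u'>0)\le Ct\Phi e^{-L^2/8}$.

*Proof.* On $\mathcal T$ we have $\prod_\mu w(g_\mu)=\bar w^Me^{o(N)}/\mathbb P(\mathcal T)$.

For *(i)*, use the square root of this identity at both points. It gives
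$$
\frac{\mathbb P(g,g'\in\mathcal T)}{\mathbb P(\mathcal T)}\le e^{o(N)}\Big(\frac{\mathbb E\sqrt{ww'}}{\bar w}\Big)^M=e^{o(N)}\Big(1-\frac{\mathbb E(\sqrt w-\sqrt{w'})^2}{2\bar w}\Big)^M .
$$
We can write $u'=qu-s^2/(1+q)-s\nu$, with $\nu$ an independent standard Gaussian. The event $\{u\in[s_0/2,s_0],\ \nu\ge1\}$ has probability at least $c\Phi s_0$. On it $u'\le0$, so $\sqrt{w'}-\sqrt w\ge\vartheta$.

For *(ii)*, use the identity itself at both points, together with $\mathbb Eww'\le\bar w^2+\mathbb E(1-w)(1-w')$.

For *(iii)*, the tail bound for $(g+g')/2$ gives $e^{-t^2/(1+q)}\le e^{-t^2/2-t^2(1-q)/4}$. For a far pair, $t^2(1-q)\ge L^2/2$. ∎

Finally, $\min_x|f(x)|$ is a 1-Lipschitz function of $G$. Suppose that some $x$ has $m\le m_1+o(1)$ with probability at least $e^{-\Gamma N+o(N)}$. Concentration then implies that whp the ground states satisfy
$$
\sqrt m\le\sqrt{m_1}+\sqrt{2\Gamma}+o(1). \tag{9}
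$$

## Ground states: the threshold window

We prove *(a)* and *(b)*. Here $A=L+\ln L+O(1)$. Put $\mathcal E_*=r(r-1)^2$, fix $\mathcal E_1>\mathcal E_*$, and let $m_1=2\mathcal E_1/(\pi t^2A^2)$. By (8), $\Sigma(r,\mathcal E_1)$ has a positive limit. In Steps 1–4, constants may depend on $r$ and $\mathcal E_1$.

**Step 1: the tilt.** On contacts take
$$
w=c_w\exp\big(tf+f^2/2-rf^2/(2m_1)\big),
$$
with $c_w$ chosen so that $Q(f>0)=r/\alpha$. Under $Q$, the positive forces are half-Gaussian with second moment $m_1/r$. Direct integration gives
$$
\bar w=\frac{1-\Phi}{1-r/\alpha},\qquad c_w=\frac{r^{3/2}}{\sqrt{\mathcal E_1}}+o_t(1),\qquad I=A-\tfrac32r+r\ln c_w+o_t(1).
$$
Hence $w\le Ce^{-cA^2u^2}$ for $u>0$, and
$$
\tfrac12-\tfrac12\ln m_1+\ell(r)-I=\Sigma(r,\mathcal E_1)+o_t(1). \tag{10}
$$

Call a contact *strong* if $f\ge\tau\sqrt{m_1}$, where the constant $\tau>0$ is fixed by $\alpha Q(\text{strong})=(1+r)/2$. Define the typical set $\mathcal T$ by two requirements:

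- the empirical means of $\mathbf 1_{f>0}$, $\mathbf 1_{\rm strong}$, $f$, $f^2$, $f^4$, $g^2$ and $\ln w$ are within $N^{-1/4}$ of their $Q$-means;
- all $|h_\mu|\ge N^{-2}$.

On $\mathcal T$ we have $\zeta\le Ct\sqrt{m_1}\le C/A$ and $\sum_\mu f_\mu^4\le CNm_1^2$.

**Step 2: good points.** Let $\eta=N^{-3}$. Call $x$ *good* if:

1. $g\in\mathcal T$ and $|G_\perp^Tf|\le\eta$;
2. $\|G\|\le C_t\sqrt N$ and $\det\mathcal M\ge e^{N(\ell(r)-C/A)}$;
3. for every unit $x'$, the vector $v=x'-x$ satisfies $|\xi^\mu\cdot v|\ge c|v|$ for at least $cN$ strong contacts of $x$.

We claim that, conditionally on property 1, the other two hold whp. Let $\hat f=f/|f|$, and condition on $g$ and on $p=G_\perp^T\hat f$. Then
$$
G_\perp=(1-\hat f\hat f^T)G'+\hat fp^T,
$$
with $G'$ a fresh Gaussian matrix. This gives the norm bound. It also gives $\mathcal M\succeq W/N-\zeta$, with $W$ as in Lemma 2. In probability, $\lambda_{\min}(W/N)\to(\sqrt r-1)^2$ and $N^{-1}\ln\det(W/N)\to\ell(r)$. Since $\zeta\le C/A$, property 2 follows.

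For property 3, let $T$ be the set of strong contacts with any $\lceil\beta N\rceil$ of them deleted. Write $v=v_\perp-(1-q)x$. The vector $(Gv)_T$ differs from $G'_Tv_\perp$ by an element of ${\rm span}(g_T,f_T)$. Projecting out this span leaves a Gaussian matrix with at least $|T|-2$ rows and $N-1$ columns.

If $\beta$ is a small constant, (2) beats the number of choices of $T$. Thus whp $|(Gv)_T|\ge c\sqrt N|v_\perp|$ for all $T$ and $v$. Since $|g_\mu|\ge1$ on $T$, we also have $|(Gv)_T|\ge\sqrt N\,(1-q-C|v_\perp|)$. Together these give $|(Gv)_T|\ge c\sqrt N|v|$. Choosing $T$ to omit the $\lceil\beta N\rceil$ largest values of $|\xi^\mu\cdot v|$ proves property 3.

**Step 3: good points are isolated.** We have $f'_\mu=(f_\mu-\xi^\mu\cdot v)_+$ on the contacts of $x$. By monotonicity, every term of $(f-f')\cdot Gv$ is nonnegative. Property 3 therefore gives
$$
|f-f'|^2\ge cN\min(|v|^2,m_1),\qquad (f-f')\cdot Gv\ge cN|v|\min(|v|,\sqrt{m_1}). \tag{11}
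$$
At a good point, $-G^Tf$ is within $\eta$ of $N\zeta x$. If both $x$ and $x'$ are good, it follows that
$$
(f-f')\cdot Gv\le\tfrac N2(\zeta+\zeta')|v|^2+2\eta|v|\le CNt\sqrt{m_1}\,|v|^2+2\eta|v| .
$$
Compare this with (11) and recall that $t\sqrt{m_1}\to0$. We find that **either $|v|\le\eta$ or $|v|\ge c/t$.**

In the first case the two contact sets coincide. The gradient at $x'$, projected on $x^\perp$, equals the gradient at $x$ plus $N\mathcal Mv_\perp$, up to an error $C_tN\eta^2$. Let $V$ be the volume of the $(N-1)$-dimensional ball of radius $\eta$. The good points within distance $\eta$ of $x$ then have total area at most
$$
\frac{e^{o(N)}V}{\det(N\mathcal M)}\le Z_0\,e^{CN/A+o(N)},\qquad Z_0=VN^{-N}e^{-N\ell(r)}. \tag{12}
$$

In the second case, (11) shows that $\chi=f\cdot f'/(|f||f'|)$ satisfies $0\le\chi\le1-c$. Cauchy–Schwarz and the fourth-moment bound give $\chi^2\le Cj/N$. Hence, for a constant $\gamma$,
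$$
(1-\chi^2)^{-N/2}\le e^{\gamma j}\le e^{CN}. \tag{13}
$$

**Step 4: the second moment.** Let $Z$ be the area of the set of good points. By Step 2 and (10),
$$
\mathbb EZ=e^{o(N)}|S^{N-1}|\,\mathbb P(\mathcal T)\,V(2\pi Nm_1)^{-N/2}=Z_0\,e^{N[\Sigma(r,\mathcal E_1)+o_t(1)+o(1)]}.
$$
By (12), pairs with $|v|\le\eta$ contribute at most $(\mathbb EZ)^2$ to $\mathbb EZ^2$ when $t$ is large.

For the other pairs, condition on $g,g'$ and keep only the $N-2$ gradient components orthogonal to both $x$ and $x'$. They form independent Gaussian pairs, each with density at most $(2\pi|f||f'|\sqrt{1-\chi^2})^{-1}$. By (13), the contribution of these pairs, divided by $(\mathbb EZ)^2$, is at most $e^{o(N)}$ times the average over $q$ of
$$
\mathbf 1_{|v|\ge c/t}\;\mathbb E\big[\mathbf 1_{g,g'\in\mathcal T}\,e^{\gamma j}\big]\big/\mathbb P(\mathcal T)^2 .
$$

For near pairs we have $c\le s\le L$, and Lemma 5*(i)* applies with $s_0$ constant and $\vartheta=\frac12$. Their exponential rate is at most
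$$
\ln(s/t)+I-cA+C\le2\ln L+C-cL<0 .
$$
For far pairs, Lemma 5*(ii)* and *(iii)* bound the rate by $\Gamma=CAte^{-L^2/8}$.

Thus $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\ge e^{-\Gamma N+o(N)}$. Since $\Gamma/m_1\to0$, (9) shows that whp the ground state has $\mathcal E\le\mathcal E_1+o_t(1)$.

**Step 5: conclusion.** Fix a small $\varepsilon>0$. For large $t$, whp the ground states have $0<\mathcal E\le(1+\varepsilon)\mathcal E_*$, by Step 4 and Lemma 4. Lemma 3 and (8) exclude $\mathcal E\le(1-\varepsilon)\mathcal E_*$.

At $(1+\varepsilon)\mathcal E_*$, the maximum of $\Sigma$ is $O(\varepsilon)$, and $\Sigma$ is negative unless $|n-r|=O(\sqrt\varepsilon)$. Lemma 3 and Markov's inequality give $n\simeq r$ and $d=O(\sqrt\varepsilon)$.

In the integral used for Lemma 3, the direction of $f$ is uniform in the orthant. By concentration on the sphere, a deviation $\varepsilon'$ of $\sum_\mu f_\mu/(\sqrt k\,|f|)$ from $\sqrt{2/\pi}$ costs a further factor $e^{-c\varepsilon'^2N}$. Hence $\zeta\simeq t\sqrt{2nm/\pi}$, which is the stated value. Now (6) and Lemma 1 give *(a)*.

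For *(b)*, apply Lemma 3 at $\mathcal E=2B\mathcal E_*$. It confines $n$ to an interval $[1+c,C]$ and bounds the exponent by $C$. In particular $\zeta\le t\sqrt{nm}+m=o_t(1)$. A net of radius $\varepsilon'/B'$ gives, also after weighting by $\det W$,
$$
\mathbb P\big(\lambda_{\min}(W/N)\le\varepsilon'^2\big)\le(3B'/\varepsilon')^{N}(C\varepsilon')^{k-1}+e^{-(B'-C)^2N/2+o(N)}.
$$
Choose $B'$ large and then $\varepsilon'$ small. Since $k\ge(1+c)N$, this bound beats any fixed exponential. This proves *(b)*. ∎

## Ground states: higher loads

We prove *(c)*. The load may now grow arbitrarily fast with $t$.

**Scales.** Put $a=(1+b)^{-1/2}$. Then $K_j\asymp a^{j+1}$ for $j\le4$. The bracket in (4) increases from 0 to 1, with derivative $bK_4/4$. Since $A>L+\ln L$, equation (4) has a unique solution, and $Ab^2a^4\asymp L$. With $\kappa=aL$ and $n_0=AK_0$, we obtain
$$
\kappa\asymp Ab^2a^5,\qquad r\asymp Aba^3,\qquad r^2\asymp n_0\kappa,\qquad \kappa\lesssim r\lesssim n_0,\qquad rb\asymp L^2/\kappa. \tag{14}
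$$
Moreover $\kappa\to\infty$. This is clear if $b\le1$. If $b\ge1$, then $\kappa\asymp A(K_0+bK_2/2)=A-L-\ln L\ge\Delta$.

Take $w=e^{-bu_+^2/2}=e^{-yf^2/2}$, where $y=bt^2$. Uniformly in $b$,
$$
\alpha\,\mathbb E_Q[u^j;u>0]=AK_j\,(1+O(t^{-2})),\qquad \frac{dI}{db}=\frac{\alpha b}4{\rm Var}_Q(u_+^2)=\frac{AbK_4}4(1+O(t^{-2})).
$$
Therefore $I=L+\ln L+o_t(1)$. Put $m_0=\alpha\mathbb E_Qf^2$. From here on we redefine $r=ym_0$ and $n_0=\alpha Q(f>0)$, which changes them by factors $1+O(t^{-2})$. Write $z=m/m_0$.

**Step 1: low-energy points exist.** Fix a small $\varepsilon>0$ and use the tilt with parameter $(1-\varepsilon)b$. Let $I_1$ and $m_1$ be the corresponding values of $I$ and $m_0$. Differentiating in $b$ and using (14) gives
$$
I_1\le I-c\varepsilon\kappa,\qquad m_1\le m_0(1+C\varepsilon\kappa/r).
$$
Let $\mathcal T=\{|m-m_1|\le N^{-1/4}\}$, and let $Z$ be the area of $\{x:g\in\mathcal T\}$. We bound the exponential rate of $\mathbb EZ^2/(\mathbb EZ)^2$ in three ranges.

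- Near pairs with $s\le a$ have rate at most $\ln(a/t)+I_1\le\ln\kappa-c\varepsilon\kappa+1<0$.
- For near pairs with $s\ge a$, use Lemma 5*(i)* with $s_0=\min(s,1)$ and $\vartheta\asymp ba^2$. Their rate is at most $\ln(Ls)-cL\min(s,1)-c\varepsilon\kappa+1\le C-c\varepsilon\kappa<0$.
- For far pairs, use Lemma 5*(ii)* with $\gamma=0$. We have $\mathbb E(1-w)^4\le C\Phi\min(1,b)^4$. Cauchy–Schwarz and Lemma 5*(iii)* then bound the rate by $\Gamma=CL\sqrt t\,e^{-L^2/16}$.

Both $y$ and $yr$ are $O(t^2L^2)$, so the correction in (9) changes $ym$ by only $o_t(1)$. Hence whp the ground states have $z\le1+C\varepsilon\kappa/r$.

For a lower bound, note that $\mathcal E\asymp zn_0^3\lesssim zr^6$. Lemma 4 thus gives $z\ge e^{-r/2}$.

**Step 2: all minima in this range are gapped.** Let $R=n-\zeta$. Then
$$
R=\frac1N\sum_\mu J(g_\mu),\qquad J=(1-u-u^2/t^2)\,\mathbf 1_{u>0}.
$$
Integrating the derivative of $fe^{-(t+f)^2/2-yf^2/2}$ over $f>0$ gives $\alpha\mathbb E_QJ=r$. For $|\theta|\le\frac12$ we have $\alpha\mathbb E_Q[J^2e^{|\theta J|}]\le Cn_0$, and therefore
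$$
\alpha\ln\mathbb E_Qe^{\theta J}\le\theta r+C\theta^2n_0. \tag{15}
$$

In (5), the arithmetic–geometric mean inequality gives
$$
\det\mathcal M\le\Big(\frac{{\rm tr}\,\mathcal M}{N-1}\Big)^{N-1}\le(R+1)^{N-1}.
$$
The second inequality can fail only on an event of probability $e^{-N^2/C_t}$, by the $\chi^2$ tail bound for ${\rm tr}\,W$. That event is negligible in (5) by Cauchy–Schwarz, because $m$ is bounded below.

Split the ranges of $m,R,n,d$ into polynomially many cells. Change measure to $Q$, and use (15) and (2). The expected number of minima in a cell has exponential rate at most
$$
\tfrac12-\tfrac12\ln m+\ln(R+1)-I+\tfrac y2(m-m_0)-\theta(R-r)+C\theta^2n_0-\tfrac{d^2}2 .
$$
By (14),
$$
\tfrac12-\tfrac12\ln m_0+\ln r-I=\tfrac12+\tfrac12\ln(t^2rb)-I\le C-\tfrac12\ln\kappa\le0 .
$$
The rate is therefore at most
$$
U(z)+\frac{R+1-r}r-\theta(R-r)+C\theta^2n_0-\frac{d^2}2,\qquad U(z)=-\tfrac12\ln z+\tfrac r2(z-1). \tag{16}
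$$

The function $U$ is convex, so it can be bounded by its values at endpoints. This gives $U\le C\varepsilon\kappa$ on the range found in Step 1. It also gives $U\le-\varepsilon\kappa/4$ on $[e^{-r/2},1-\varepsilon\kappa/r]$.

Choose $\theta=\pm\sqrt\varepsilon\,\kappa/r$ with the sign of $R-r$. Then $\theta^2n_0\asymp\varepsilon\kappa$, and (16) is negative unless $|R-r|\le C\sqrt\varepsilon\,r$. In that range, the choice $\theta=0$ shows that whp
$$
d^2\le C\varepsilon\kappa,\qquad z\ge1-\varepsilon\kappa/r .
$$
Repeating the Chernoff bound with $\mathbf 1_{u>0}$ in place of $J$ gives $|n-n_0|\le C\sqrt\varepsilon\,r$.

Finally, (6) and the relation $\sqrt{n_0\kappa}\asymp r$ yield
$$
\lambda_{\min}\ge R-2\sqrt n\,(1+d)\ge(1-C\sqrt\varepsilon)\,r .
$$
Lemma 1 gives $\lambda_{\min}\le\lambda_-+o(1)$, and $\lambda_-=R-2\sqrt n+1\le R$. Since $\varepsilon$ is arbitrary, *(c)* follows. ∎

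## Characteristic frequencies and the boson peak

Following [1], put $\omega=\sqrt\lambda$, $\omega_0=\sqrt{\lambda_-}$, $\omega_*=\sqrt\zeta$ and $\omega_{\max}=\sqrt{\lambda_+}$. The prediction of [1] for $\sigma<0$ is $\omega_0=0$, with a density of states $D(\omega)\propto\omega^2$ for $\omega\ll\omega_*$.

In the threshold window we find instead
$$
\omega_0\simeq\sqrt r-1,\qquad \omega_{\max}\simeq\sqrt r+1,\qquad \omega_*\simeq\sqrt{\frac{2r(r-1)}{\pi A}}\to0 .
$$
The density of states tends to
$$
D(\omega)=\frac{\sqrt{(\omega^2-\omega_0^2)(\omega_{\max}^2-\omega^2)}}{\pi\omega},\qquad \omega_0\le\omega\le\omega_{\max},
$$
and asymptotically not a single mode lies below $\omega_0$. The $\omega^2$ regime is absent. The isostatic plateau returns as $\Delta_\infty\to0$, where $\omega_0\sim\Delta_\infty/2$.

The pressure is $N^{-1}\sum_\mu f_\mu\simeq2r(r-1)/(\pi tA)$. For small $\Delta_\infty$, the excess of contacts $r-1$ is therefore linear in the pressure. The square-root stability bound of [2] holds but is far from saturated.

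At higher loads the gap grows without bound. Expanding (4) for large and small $b$ gives
$$
\lambda_{\min}\simeq\tfrac23\Delta\quad(1\ll\Delta\ll L),\qquad\qquad \lambda_{\min}\simeq2\sqrt{AL/3}\quad(A\gg L).
$$

## Conclusions

The MP form proposed in [1] holds at every minimum of positive energy, but the vanishing of its lower edge does not extend to the whole non-convex jammed phase. At large negative margin the ground states are strictly stable for all $\Delta\ge\delta$, and the Theorem gives their spectrum. The fullRSB solution used in [1], for which the edge vanishes, cannot describe this region.

The result has limits. The constant $t_0$ is not explicit, and the formulas for the parameters are asymptotic in $\sigma$. We make no claim about the moderate margins simulated in [1], or about the higher-energy minima reached by descent algorithms.

The Theorem is also compatible with marginality immediately above jamming at fixed $\sigma$. Extrapolating *(a)* to $\lambda_-=0$ suggests a marginal window whose width in $A$ is of order $1/\ln|\sigma|$, ending at a zero-temperature Gardner line. That extrapolation is not proved here.
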